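# Uplink Capacity Region of Cell-Free Massive MIMO with Rician Fading and Phase Shifts to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the uplink (UL) capacity region of a cell-free massive MIMO network over Rician fading channels with random line-of-sight (LoS) phases, to within a constant gap. The gap is independent of the number $M$ of access points (APs) and of the accuracy $\rho\in[0,1]$ of the phase tracking. It depends on the large-scale fading only through an upper bound on the link gains. If every user has a non-vanishing LoS path to a fixed fraction of the APs, then all users simultaneously achieve the spectral efficiency (SE)
$$\Big(1-\frac1{2\tau}\Big)\log_2M+\frac1{2\tau}\log_2(1+\rho^2M)+O(1),$$
where $\tau\ge2$ is the length of the coherence block, and no user can achieve more. This holds for any fixed number of users, even if their channel statistics are identical. It exceeds the SE of every scheme with dedicated pilots by an amount that grows without bound. A closed-form local combiner that removes all coherent interference without phase knowledge is also derived.

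## I. Introduction

In cell-free massive MIMO, many distributed APs receive the signals of the user equipments (UEs) and pass them to a central processing unit (CPU). The links are short and often contain a LoS path, whose phase is hard to track. Özdogan, Björnson, and Zhang [1] modeled this phase as uniformly distributed. Their main UL theorems give achievable SEs for maximum-ratio (MR) combining followed by large-scale fading decoding (LSFD), with and without phase knowledge.

These results were extended to multi-antenna APs in [2]. Better combiners were obtained by optimizing over bilinear equalizers [3] and by the team minimum mean square error (MMSE) method [4], [5]. Imperfect phase tracking was recently included in [6]. It is also known that the SE grows without bound when the UEs have asymptotically linearly independent covariance matrices [7], [8]. All these works evaluate pilot-based schemes and leave the capacity of the channel undetermined.

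The closest capacity results are due to Yang and Combes [9], [10], who apply the Bayesian asymptotics of Clarke and Barron [11]. They treat point-to-point links with identically distributed antennas and an identifiable parametrization, for which they also obtain the constant term. Here the UEs encode separately, the APs have different statistics, and the number of identifiable parameters depends on those statistics. Noncoherent multiple access at high signal-to-noise ratio (SNR) is a different regime, studied for two users in [12].

The contributions are the following:

- We prove inner and outer bounds on the capacity region that differ by a constant (Theorem 1). They hold for every $M$, for correlated multi-antenna APs, and for any mixture of Rician and Rayleigh links. They cover both cases of phase knowledge in [1] and the range between them in [6].
- We deduce exact scaling laws (Corollaries 1 and 2). In LoS networks, unknown phases cost $\frac1{2\tau}\log_2M+O(1)$ bit/s/Hz per UE, while interference costs only $O(1)$.
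- Within the two-layer receiver of [1], we give a combiner whose signal-to-interference-plus-noise ratio (SINR) grows linearly in $M$ in cases where that of phase-unaware MR with optimal LSFD stays bounded (Theorem 2 and Corollary 3).

Several ideas come from elsewhere. Cumulants and characteristic functions are established tools for separating non-Gaussian sources [13]. Lemma 3 is modeled on the moment bound for finite Gaussian mixtures in [14], although our mixtures are continuous and have input-dependent covariance. Lemma 4 follows the covering method of Vitushkin and Yomdin [15]. Bounding mutual information through a covering is standard [16].

*Notation:* Logarithms are in base 2 unless written $\ln$, and $[a]^+=\max(a,0)$ entrywise. The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm. Complex vectors are regarded as real vectors when we differentiate or take cubes, and $D$ applied to a map denotes its Jacobian. $J_n$ is the Bessel function of the first kind. The positive constants $C,c$ may change between occurrences. Unless otherwise stated, they depend only on the parameters $K,N,\tau,B$ defined below.

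## II. System Model

There are $M$ APs with $N$ antennas each and $K$ single-antenna UEs. During a coherence block of $\tau$ samples, the channel from UE $k$ to AP $m$ is
$$\mathbf h_{m,k}=\bar{\mathbf h}_{m,k}e^{j\varphi_{m,k}}+\mathbf g_{m,k},\qquad \mathbf g_{m,k}\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf R_{m,k}).\tag{1}$$
We write $\varphi_{m,k}=\hat\varphi_{m,k}+\epsilon_{m,k}$. The estimate $\hat\varphi_{m,k}$ is uniform on $[-\pi,\pi]$ and known at AP $m$, while the error $\epsilon_{m,k}$ is unknown. All the $\mathbf g_{m,k},\hat\varphi_{m,k},\epsilon_{m,k}$ are independent, and they are redrawn independently in each block.

The tracking accuracy is $\rho_{m,k}=|\mathbb E\{e^{j\epsilon_{m,k}}\}|$, and we assume
$$|\mathbb E\{e^{jn\epsilon_{m,k}}\}|\le\rho_{m,k},\qquad n\ge1.\tag{2}$$
Since $|\sin na|\le n\sin a$ for $0\le a\le\pi$, this holds for errors uniform on $[-a,a]$, as in [6], and for mixtures of such errors. The phase-aware and phase-unaware models of [1] are the cases $a=0$ and $a=\pi$ with $N=1$.

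UE $k$ sends $\mathbf x_k\in\mathbb C^\tau$, and AP $m$ receives
$$\mathbf y_m=\sum_{k=1}^K\mathbf h_{m,k}\otimes\mathbf x_k+\mathbf n_m,\qquad \mathbf n_m\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I_{N\tau}),\tag{3}$$
with independent noise. Power budgets and noise variances are absorbed into the channels, so each codeword has average energy at most $\tau$ per block. Let $\mathbf R'_{m,k}=\mathbf R_{m,k}+\bar{\mathbf h}_{m,k}\bar{\mathbf h}_{m,k}^H$, and let $B$ be a bound on the link SNRs:
$$\operatorname{tr}(\mathbf R'_{m,k})\le B\quad\text{for all }m,k.\tag{4}$$

The statistics are known everywhere. The CPU observes $Y$, the collection of all $\mathbf y_m$ and $\hat\varphi_{m,k}$. The capacity region $\mathcal C$ is the closure of the set of achievable vectors $\mathbf{SE}=(\mathrm{SE}_1,\dots,\mathrm{SE}_K)$, in bit/s/Hz.

Put $\mathbf x=(\mathbf x_1,\dots,\mathbf x_K)$. For $S\subseteq\{1,\dots,K\}$, let $\mathbf x_S=(\mathbf x_k)_{k\in S}$. We use two standard facts about the memoryless multiple-access channel [17, Ch. 4], concerning the inequality
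$$\tau\sum_{k\in S}\mathrm{SE}_k\le I(\mathbf x_S;Y\mid\mathbf x_{S^c}).\tag{5}$$
First, if (5) holds for all $S$ for some independent inputs with $\|\mathbf x_k\|^2\le\tau$, then $\mathbf{SE}\in\mathcal C$. Second, every $\mathbf{SE}\in\mathcal C$ satisfies (5) with the right side replaced by its supremum over inputs with $\mathbb E\{\|\mathbf x\|^2\}\le K\tau$.

## III. Uplink Capacity Region

### A. Characterization to Within a Constant Gap

Let $L=2K+1$. The network enters through the numbers $q_k$ and the $K\times K$ matrices $\mathbf Q^{(n)}$ given by
$$q_k=\sum_m\rho_{m,k}^2\|\bar{\mathbf h}_{m,k}\|^2,\qquad Q^{(1)}_{kl}=\sum_m\operatorname{tr}(\mathbf R'_{m,k}\mathbf R'_{m,l}),\qquad Q^{(n)}_{kl}=\sum_m|\bar{\mathbf h}_{m,k}^H\bar{\mathbf h}_{m,l}|^{2n},$$
where the last expression is for $2\le n\le L$. Define
$$\Psi(\mathbf x,\mathbf x')=\sum_kq_k\operatorname{Re}(\mathbf x_k^H\mathbf x'_k)+\sum_{n=1}^{L}\sum_{k,l}Q^{(n)}_{kl}|\mathbf x_k^H\mathbf x'_l|^{2n},\qquad \mathbf G(\mathbf x)=\nabla_{\mathbf x}\nabla_{\mathbf x'}^T\Psi\Big|_{\mathbf x'=\mathbf x}.\tag{6}$$
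The real $2K\tau\times2K\tau$ matrix $\mathbf G$ is positive semidefinite (Appendix A). Let $\mathbf G_S$ be its principal submatrix for the coordinates of $\mathbf x_S$, and set
$$f(S)=\frac1{2\tau}\,\mathbb E\{\log\det(\mathbf I+\mathbf G_S(\mathbf x))\},\qquad \mathbf x\text{ uniform on }[-\tfrac12,\tfrac12]^{2K\tau}.\tag{7}$$
The function $f$ is nondecreasing and submodular, so
$$\mathcal R=\Big\{\mathbf{SE}\ge\mathbf 0:\ \sum_{k\in S}\mathrm{SE}_k\le f(S)\text{ for all }S\Big\}$$
is a polymatroid.

**Theorem 1.** *There is a constant $\Delta$, depending only on $K,N,\tau,B$, such that the following holds for every $M$ and all statistics satisfying (2) and (4):*

1. *If $\mathbf{SE}\in\mathcal R$, then $[\mathbf{SE}-\Delta]^+\in\mathcal C$.*
2. *If $\mathbf{SE}\in\mathcal C$, then $[\mathbf{SE}-\Delta]^+\in\mathcal R$.*

*In particular, the sum capacity is within $K\Delta$ of $f(\{1,\dots,K\})$.*

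*Proof:* See Appendix B for the first statement and Appendices C and D for the second. ∎

**Remark 1.** The inner bound is attained without pilots by a receiver with two layers. Each AP computes a number of local statistics that is bounded independently of $M$. The CPU needs only their sums over the APs.

### B. Closed-Form Bounds and Scaling Laws

For $a\ge0$, define
$$s_k(a)=\frac1{2\tau}\log(1+q_k)+\Big(1-\frac1{2\tau}\Big)\log(1+q_k+a).$$

**Corollary 1.** *Let $\tau\ge2$. Every $\mathbf{SE}\in\mathcal C$ satisfies $\mathrm{SE}_k\le s_k(Q^{(1)}_{kk})+C$. The UEs can simultaneously achieve*
$$\mathrm{SE}_k=\Big[s_k\big(Q^{(K)}_{kk}+\lambda_{\min}(\mathbf Q^{(1)})\big)-C\Big]^+.$$

Fix $c_0>0$. We call the network a *LoS network* if each UE $k$ has $\|\bar{\mathbf h}_{m,k}\|^2\ge c_0$ for at least $c_0M$ values of $m$. In the next statement, the $O(1)$ terms depend only on $K,N,\tau,B,c_0$.

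**Corollary 2.** *Let $\tau\ge2$.*

*(a) In a LoS network with $\rho_{m,k}=\rho$, the region $\mathcal C$ is within $O(1)$ per UE of the cube with side*
$$\Big(1-\frac1{2\tau}\Big)\log M+\frac1{2\tau}\log(1+\rho^2M).\tag{8}$$

*(b) If all $\bar{\mathbf h}_{m,k}=\mathbf 0$ and $\lambda_{\min}(\mathbf Q^{(1)})\ge c_0M$, the same holds with side $(1-\frac1{2\tau})\log M$.*

*(c) If all $\bar{\mathbf h}_{m,k}=\mathbf 0$, $\mathbf R_{m,k}=\mathbf R_m$ for all $k$, and $\sum_m\|\mathbf R_m\|^2\ge c_0M$, then*
$$f(S)=\frac{s(2\tau-s)}{2\tau}\log M+O(1),\qquad s=\min(|S|,\tau).$$

*Proof:* Both corollaries are proved in Appendix E. ∎

Part (b) gives the exact growth rate under the linear independence condition of [7], imposed on all UEs. Parts (a) and (c) show the value of a LoS path of unknown phase. With statistically identical Rayleigh UEs, the sum capacity never exceeds $\frac\tau2\log M+O(1)$. With LoS paths it is $K(1-\frac1{2\tau})\log M+O(1)$, for every fixed $K$.

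**Remark 2.** Consider any scheme that reserves $1\le\tau_p<\tau$ samples for pilots, as in [1]–[8]. Revealing the channels and the interfering signals to the CPU and applying Jensen's inequality gives
$$\mathrm{SE}_k\le\Big(1-\frac{\tau_p}\tau\Big)\log\Big(1+\frac{MB\tau}{\tau-\tau_p}\Big).$$
In a LoS network, (8) exceeds this by at least $\frac{2\tau_p-1}{2\tau}\log M-O(1)$ for every UE. This is so for any choice of estimator and combiner, centralized or distributed.

## IV. Two-Layer Decoding Without Coherent Interference

We now take the setting of [1]: $N=1$, scalar statistics $\bar h_{m,k}\ge0$ and $\beta_{m,k}$, and no phase knowledge. Put $\beta'_{m,k}=\beta_{m,k}+\bar h_{m,k}^2$. The pilot and data powers are $\hat p_k,p_k\in(0,1]$, and $\mathcal P_k$ is the set of UEs sharing the pilot of UE $k$. The normalized pilot observation is
$$z_{m,k}=\sum_{l\in\mathcal P_k}\sqrt{\hat p_l\tau_p}\,h_{m,l}+n_{m,k},\qquad n_{m,k}\sim\mathcal N_{\mathbb C}(0,1).$$
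With local combiners $v_{m,k}$ and real LSFD weights $\alpha_{m,k}$, let $g_{kl}=\sum_m\alpha_{m,k}v_{m,k}^*h_{m,l}$. The use-and-then-forget bound in [1] states that $(1-\tau_p/\tau)\log(1+\gamma_k)$ is achievable, where
$$\gamma_k=\frac{p_k|\mathbb E\{g_{kk}\}|^2}{\sum_lp_l\mathbb E\{|g_{kl}|^2\}-p_k|\mathbb E\{g_{kk}\}|^2+\sum_m\alpha_{m,k}^2\mathbb E\{|v_{m,k}|^2\}}.\tag{9}$$

The phase-unaware combiners of [1] are deterministic multiples of $z_{m,k}$. Suppose that some $l\in\mathcal P_k\setminus\{k\}$ has $\beta'_{m,l}=\beta'_{m,k}$ for all $m$. Any such combiner then gives $\mathbb E\{g_{kl}\}=\sqrt{\hat p_l/\hat p_k}\,\mathbb E\{g_{kk}\}$, so
$$\gamma_k\le\frac{p_k\hat p_k}{p_l\hat p_l}\quad\text{for every }M.\tag{10}$$

A nonlinear combiner avoids this ceiling. Let $\xi\approx2.4048$ be the first positive zero of $J_0$, and choose
$$v_{m,k}=J_1(2t_{m,k}|z_{m,k}|)\frac{z_{m,k}}{|z_{m,k}|},\qquad t_{m,k}=\frac{\xi}{2\sqrt{\hat p_k\tau_p}\,\bar h_{m,k}}.\tag{11}$$
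If $\bar h_{m,k}=0$, set $v_{m,k}=0$ and $b_{m,k}=0$ below.

**Theorem 2.** *The combiner (11) satisfies $\mathbb E\{v_{m,k}^*h_{m,l}\}=0$ for all $l\ne k$, and $\mathbb E\{v_{m,k}^*h_{m,k}\}$ equals*
$$b_{m,k}=\bar h_{m,k}J_1(\xi)\,e^{-t_{m,k}^2\lambda_{m,k}}\prod_{l\in\mathcal P_k\setminus\{k\}}J_0\bigg(\xi\,\frac{\sqrt{\hat p_l}\,\bar h_{m,l}}{\sqrt{\hat p_k}\,\bar h_{m,k}}\bigg),$$
*where $\lambda_{m,k}=1+\sum_{l\in\mathcal P_k}\hat p_l\tau_p\beta_{m,l}$. With $\alpha_{m,k}=b_{m,k}/(1+\sum_lp_l\beta'_{m,l})$,*
$$\gamma_k\ge\sum_{m=1}^M\frac{2p_kb_{m,k}^2}{1+\sum_lp_l\beta'_{m,l}}.\tag{12}$$

**Corollary 3.** *In a LoS network with $\tau_p=1$ and $p_k=1$, there are pilot powers in $[\frac12,1]$ such that $\gamma_k\ge cM$ for all $k$, where $c$ also depends on $c_0$.*

*Proof:* Both statements are proved in Appendix F. ∎

By Remark 2, the resulting pre-log factor $1-1/\tau$ is the largest possible with dedicated pilots. The bound (12) need not beat MR for small $M$. However, applying optimal LSFD jointly to the outputs of both combiners is never worse than either alone.

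## V. Numerical Example

Take $K=2$, $\tau_p=1$, $\bar h_{m,k}^2=10$, and $\beta_{m,k}=\frac12$ for all $m,k$. By (10), the phase-unaware schemes of [1] have $\gamma_1\gamma_2\le1$ for every $M$ and all powers.

With $p_1=p_2=\hat p_1=1$ and $\hat p_2=\frac12$, evaluating (12) gives $\gamma_1\ge0.023M$ and $\gamma_2\ge0.011M$. At $M=100$, the product $\gamma_1\gamma_2$ already exceeds $2.5$.

## VI. Conclusion

The UL capacity region under Rician fading with phase shifts was shown to lie within a constant gap of an explicit polymatroid. In LoS networks, every UE reaches its single-user capacity up to a constant, and the value of phase tracking is $\frac1{2\tau}\log(1+\rho^2M)+O(1)$.

We have not computed $\Delta$. The proof gives a large value that grows with $K$, $N$, $\tau$, and $B$, so Theorem 1 is informative for large $M$. The exact constant term, a characterization uniform in the SNR, and the downlink are not settled here.

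## Appendix A: Preliminaries

Let $\mathbf u_{m,k}=\bar{\mathbf h}_{m,k}\otimes\mathbf x_k$, and define the polynomial maps
$$F_{m,0}=(\rho_{m,k}\mathbf u_{m,k})_k,\qquad F_{m,1}=\sum_k\mathbf R'_{m,k}\otimes\mathbf x_k\mathbf x_k^H,\qquad F_{m,n}=\sum_k(\mathbf u_{m,k}\mathbf u_{m,k}^H)^{\otimes n},$$
where the last expression is for $2\le n\le L$. Write $F_m=(F_{m,n})_{n=0}^L$ and $F=(F_m)_{m=1}^M$. The real inner product of $F(\mathbf x)$ and $F(\mathbf x')$ is $\Psi(\mathbf x,\mathbf x')$. Hence $\mathbf G=DF^TDF$.

We use the product formula for $J_0$ [18, Ch. 15] in the form
$$\mathcal I(a):=\sum_{n\ge0}\frac{a^n}{(n!)^2}=\prod_{i\ge1}\Big(1+\frac a{r_i}\Big),\qquad r_i>0,\qquad\sum_i\frac1{r_i}=1.\tag{13}$$
The series shows that $|\mathcal I(a)|\le e^{2\sqrt{|a|}}$ for complex $a$.

**Lemma 1.** *Let $P\ne0$ be a real polynomial of degree at most $n$ in $d$ variables, with largest absolute coefficient $\|P\|$. For $\mathbf x$ uniform on $[-\frac12,\frac12]^d$ and $T\ge1$,*
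$$\mathbb E\{\log|P(\mathbf x)|\}\ge\log\|P\|-C,\qquad \max_{[-T,T]^d}|P|\le CT^n\|P\|,$$
*where $C$ depends only on $d,n$.*

*Proof:* The second bound is immediate. For the first, let $d=1$ and $P=a\prod_i(x-z_i)$. Uniformly in $z\in\mathbb C$, we have $\mathbb E\{\log|x-z|\}\ge\log\max(1,|z|)-C$. Since $\|P\|\le2^n|a|\prod_i\max(1,|z_i|)$, the bound follows.

For $d>1$, apply this in $x_1$ with the other variables fixed. Then use induction on the coefficient polynomial that contains the largest coefficient of $P$. ∎

The polynomial $\det(\mathbf I+\mathbf G_S)$ has degree at most $C$, so Lemma 1 gives
$$\max_{[-T,T]^{2K\tau}}\tfrac12\log\det(\mathbf I+\mathbf G_S)\le\tau f(S)+C\log(2T).\tag{14}$$

## Appendix B: Proof of the Inner Bound

Let $\mathbf x$ be uniform on $[-\frac12,\frac12]^{2K\tau}$. The inputs are then independent and satisfy $\|\mathbf x_k\|^2\le\tau$.

*Local statistics.* Let $\psi_m$ consist of all monomials of degree at most $2L$ in the real coordinates of $\mathbf y_m$, together with the vectors $\omega_{m,k}e^{-j\hat\varphi_{m,k}}\mathbf y_m$. The unit complex number $\omega_{m,k}$ is chosen so that $\omega_{m,k}\mathbb E\{e^{j\epsilon_{m,k}}\}=\rho_{m,k}$. Given $\mathbf x$, these vectors have mean $F_{m,0}(\mathbf x)$.

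Put $\mu_m(\mathbf x)=\mathbb E\{\psi_m\mid\mathbf x\}$. This is a polynomial of degree at most $2L$. On the cube, $\|\mu_m\|\le C$ and the conditional covariance of $\psi_m$ is at most $C\mathbf I$.

Since each $\varphi_{m,k}$ is uniform,
$$\ln\mathbb E\{e^{2\operatorname{Re}(\mathbf t^H\mathbf y_m)}\mid\mathbf x\}=\|\mathbf t\|^2+\sum_k\mathbf t^H(\mathbf R_{m,k}\otimes\mathbf x_k\mathbf x_k^H)\mathbf t+\sum_k\ln\mathcal I(|\mathbf t^H\mathbf u_{m,k}|^2).$$
By (13), after $\|\mathbf t\|^2$ is removed, the part of degree $2n\le2L$ in $\mathbf t$ is
$$\frac{(-1)^{n-1}}n\Big(\sum_ir_i^{-n}\Big)(\mathbf t^{\otimes n})^HF_{m,n}\,\mathbf t^{\otimes n}.$$
The scalar factor is nonzero. The form determines $F_{m,n}$ linearly, by polarization, because $F_{m,n}$ is supported on symmetric tensors.

Cumulants are polynomials in moments. Thus $F_m=\Theta(\mu_m)$ for a polynomial map $\Theta$ that depends only on $K,N,\tau$. With $\mu=(\mu_m)_m$, the chain rule gives
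$$\mathbf G\preceq C\,D\mu^TD\mu\quad\text{on the cube}.\tag{15}$$

*Fusion at the CPU.* The map $\mu$ takes values in the span of its vector coefficients, which has dimension at most $C$. Express $\mu$ in an orthonormal basis of this span. Let $Z$ be the projection of $(\psi_m)_m$ onto the span, in the same basis.

Each coordinate of $Z$ is a sum of local statistics, and $\mathbb E\{Z\mid\mathbf x\}=\mu(\mathbf x)$. The APs are independent given $\mathbf x$, so each coordinate has conditional variance at most $C$.

*Mutual information.* Fix a nonempty $S$, and put $d=2\tau|S|$ and $\Phi=(\mathbf x_S,\mu)$. For a set $A$ of $d$ coordinates of $\Phi$, let $P_A(\mathbf x)=\det(\partial\Phi_A/\partial\mathbf x_S)$. There are at most $C$ such sets. The Cauchy–Binet formula and (15) give
$$\det(\mathbf I+\mathbf G_S)\le C\sum_AP_A^2.$$
Choose $A$ to maximize $\|P_A\|$. Then $\|P_A\|\ge1$, since the coordinates $\mathbf x_S$ give the polynomial $1$. Lemma 1 yields
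$$\mathbb E\{\log|P_A|\}\ge\log\|P_A\|-C\ge\tau f(S)-C.$$

For almost every $\mathbf x_{S^c}$, the map $\mathbf x_S\mapsto\Phi_A$ is nonsingular almost everywhere. By Bézout's theorem, each point has at most $(2L)^d$ nonsingular preimages. Since $h(\mathbf x_S)=0$, the change of variables formula for differential entropy gives
$$h(\Phi_A\mid\mathbf x_{S^c})\ge\mathbb E\{\log|P_A|\}-d\log(2L).$$

Each coordinate of $\Phi_A$ can be estimated from $Z$ with mean-squared error at most $C$, using the estimate zero for coordinates of $\mathbf x_S$. The Gaussian maximum-entropy bound gives $h(\Phi_A\mid Z,\mathbf x_{S^c})\le C$. For a suitable $\Delta$, we conclude that
$$I(\mathbf x_S;Y\mid\mathbf x_{S^c})\ge I(\mathbf x_S;Z\mid\mathbf x_{S^c})\ge I(\Phi_A;Z\mid\mathbf x_{S^c})\ge\tau(f(S)-\Delta).\tag{16}$$

Finally, let $\mathbf{SE}\in\mathcal R$ and $S'=\{k\in S:\mathrm{SE}_k>\Delta\}$. If $S'$ is nonempty, then $\sum_{k\in S}[\mathrm{SE}_k-\Delta]^+\le f(S')-\Delta$. By the chain rule, the right side of (5) is nondecreasing in $S$. Hence (16), applied to $S'$, shows that $[\mathbf{SE}-\Delta]^+$ satisfies (5) for all $S$. ∎

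## Appendix C: A Divergence Bound

The converse requires that $F$ control the whole output distribution, with an error linear in the change of $F$. The following inequality is the main step.

**Lemma 2.** *Let $\theta,a_k,a'_k\in\mathbb C$, $k=1,\dots,K$, with $|a_k|,|a'_k|\le R$. Put*
$$\delta_1=\theta+\sum_k(a_k-a'_k),\qquad\delta_n=\sum_k\big(a_k^n-(a'_k)^n\big)\quad(n\ge2),\qquad\eta=\max_{1\le n\le L}|\delta_n|.$$
*Then, with $C$ depending only on $K$,*
$$\Big|e^\theta\prod_k\mathcal I(a_k)-\prod_k\mathcal I(a'_k)\Big|\le C\eta\,e^{2|\theta|+C\sqrt R}.$$

*Proof:* Define the entire functions $U(w)=e^{\theta w}\prod_k\mathcal I(a_kw)$ and $V(w)=\prod_k\mathcal I(a'_kw)$. On $|w|=2$, both are bounded by $\Lambda=\exp(2|\theta|+2K\sqrt{2R})$. Let
$$\Pi(w)=\prod_k(1+a_kw)(1+a'_kw),\qquad\omega(w)=\sum_k\Big(\frac{a_k}{1+a_kw}-a_k-\frac{a'_k}{1+a'_kw}+a'_k\Big).$$
Near zero, $\omega(w)=\sum_{n\ge2}(-w)^{n-1}\delta_n$. The product $\Pi\omega$ is a polynomial of degree at most $2K$, so its coefficients are obtained from those of $\Pi$ and from $\delta_2,\dots,\delta_L$ alone. Hence
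$$|\Pi(w)\omega(w)|\le C(1+R)^{2K}\eta,\qquad|w|\le2.\tag{17}$$
Logarithmic differentiation of (13) gives
$$\frac{d}{dw}\ln\frac{U(w)}{V(w)}=\delta_1+\sum_i\frac1{r_i}\,\omega\Big(\frac w{r_i}\Big).\tag{18}$$

On the ray $\arg w=\vartheta$, we have $|1+aw|\ge|\sin(\vartheta+\arg a)|$ for $a\ne0$. Let $\sigma(\vartheta)\le1$ be the product of these lower bounds over the nonzero $a_k$ and $a'_k$. Then $|\Pi|\ge\sigma(\vartheta)$ on the ray.

If $\sigma(\vartheta)>0$, neither $U$ nor $V$ vanishes on the ray. Integrate (18) from $0$ to $w=2e^{j\vartheta}$, using (17), $r_i\ge1$, and $\sum_i1/r_i=1$. This gives $U/V=e^\lambda$ with
$$|\lambda|\le C(1+R)^{2K}\eta/\sigma(\vartheta).$$
Since $|e^\lambda-1|\le|\lambda|\max(1,|e^\lambda|)$, we obtain
$$|(U-V)(2e^{j\vartheta})|\le C(1+R)^{2K}\eta\Lambda/\sigma(\vartheta).$$

If $\eta=0$, it follows that $U=V$. Otherwise, use the fact that $\ln|U-V|$ is subharmonic. Its value at $1$ is at most its Poisson average over $|w|=2$. That Poisson kernel has mean one and is at most $3$, and the mean of $\ln(1/\sigma)$ is at most $2K\ln2$. Therefore
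$$|U(1)-V(1)|\le2^{6K}C(1+R)^{2K}\eta\Lambda.$$
The inequality $1+R\le e^{\sqrt R}$ finishes the proof. ∎

Let $\mathsf P_{m,\mathbf x}$ be the law of $(\mathbf y_m,\hat\varphi_{m,1},\dots,\hat\varphi_{m,K})$ given $\mathbf x$.

**Lemma 3.** *If $T\ge1$, $\mathbf x,\mathbf x'\in[-T,T]^{2K\tau}$, and $\|\mathbf x-\mathbf x'\|\le c/T$, then*
$$D_{\rm KL}(\mathsf P_{m,\mathbf x}\,\|\,\mathsf P_{m,\mathbf x'})\le e^{CT^2}\|F_m(\mathbf x)-F_m(\mathbf x')\|^2.$$

*Proof:* Drop the index $m$, mark quantities at $\mathbf x'$ with a prime, and put $\eta_0=\|F_m(\mathbf x)-F_m(\mathbf x')\|$. The law of the phase estimates does not depend on the input. It therefore suffices to prove the bound conditionally on them.

*Reduction to a generating function.* Define
$$\boldsymbol\Sigma=\mathbf I+\sum_k\mathbf R_k\otimes\mathbf x_k\mathbf x_k^H,\qquad\mathbf W=(\boldsymbol\Sigma')^{-1/2},\qquad\mathbf E=\mathbf W(\boldsymbol\Sigma-\boldsymbol\Sigma')\mathbf W.$$
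The spectral norm of $\mathbf W$ is at most $1$. That of $\mathbf E$ is at most $\frac14$ if $c$ is small enough.

Let $\bar{\mathbf y}$ be the conditional mean of $\mathbf y$ under $\mathbf x'$, so $\|\bar{\mathbf y}\|\le CT$. Let $p,p'$ be the densities of $\mathbf W(\mathbf y-\bar{\mathbf y})$ under $\mathbf x,\mathbf x'$, and let $p_0$ be the $\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$ density.

The density $p'$ is a mixture of translates of $p_0$ by a zero-mean vector $\boldsymbol\ell$ with $\|\boldsymbol\ell\|\le CT$. By Jensen's inequality,
$$\frac{p'(\mathbf y)}{p_0(\mathbf y)}=\mathbb E\{e^{2\operatorname{Re}(\mathbf y^H\boldsymbol\ell)-\|\boldsymbol\ell\|^2}\}\ge e^{-CT^2}.$$
Bounding the divergence by the $\chi^2$-divergence, we get
$$D_{\rm KL}(p\|p')\le e^{CT^2}\int\frac{(p-p')^2}{p_0}=e^{CT^2}\,\mathbb E\{|g(\mathbf s,\mathbf t)|^2\},\tag{19}$$
where $\mathbf s,\mathbf t$ are independent $\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$ vectors and
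$$g(\mathbf s,\mathbf t)=\int(p-p')(\mathbf y)\,e^{\mathbf s^H\mathbf y+\mathbf y^H\mathbf t-\mathbf s^H\mathbf t}\,d\mathbf y.$$
The equality in (19) is Parseval's identity for the complex Hermite polynomials, whose generating function is the exponential in this integral. It applies because $\mathbf I+\mathbf E\preceq\frac54\mathbf I$ makes $(p-p')/p_0$ square integrable with respect to $p_0$.

*Computation of $g$.* Put
$$\theta=\mathbf s^H\mathbf E\mathbf t,\qquad\zeta_k=\mathbf s^H\mathbf W\mathbf u_k,\qquad\chi_k=\mathbf u_k^H\mathbf W\mathbf t,\qquad a_k=\zeta_k\chi_k.$$
Expanding the exponential gives
$$\mathbb E\{\exp(e^{j\varphi_k}\zeta_k+e^{-j\varphi_k}\chi_k)\mid\hat\varphi_k\}=\mathcal I(a_k)+N_k.$$
Here $N_k$ collects the terms $\zeta_k^i\chi_k^l$ with $i\ne l$. By (2), their coefficients have modulus at most $\rho_k/(i!\,l!)$. Thus
$$g=e^{-\mathbf s^H\mathbf W\bar{\mathbf y}-\bar{\mathbf y}^H\mathbf W\mathbf t}\Big[e^\theta\prod_k(\mathcal I(a_k)+N_k)-\prod_k(\mathcal I(a'_k)+N'_k)\Big].\tag{20}$$

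Let $r^2=\|\mathbf s\|^2+\|\mathbf t\|^2$. Write $\Omega$ for $\exp(CT(1+r))$, with $C$ allowed to change. We have $|\theta|\le r^2/8$ and $|\zeta_k|,|\chi_k|,|\zeta'_k|,|\chi'_k|\le CTr$. The prefactor in (20) and all values of $\mathcal I$ that occur are bounded by $\Omega$.

The quantities in Lemma 2 are
$$\delta_n=((\mathbf W\mathbf s)^{\otimes n})^H\big(F_n(\mathbf x)-F_n(\mathbf x')\big)(\mathbf W\mathbf t)^{\otimes n},\qquad1\le n\le L.$$
Together with the coefficient bound and $\rho_k\|\mathbf u_k-\mathbf u'_k\|\le\eta_0$, this gives, for $1\le n\le L$,
$$|\delta_n|\le\Omega\eta_0,\qquad|N_k|,|N'_k|\le\Omega\rho_k,\qquad|N_k-N'_k|+\rho_k|a_k^n-(a'_k)^n|\le\Omega\eta_0.\tag{21}$$

*Bound on $g$.* Expand the products in (20) according to the set $A$ of indices at which $N_k$ or $N'_k$ is selected. The term for $A$ is
$$\Big(\prod_{k\in A}N_k-\prod_{k\in A}N'_k\Big)e^\theta\prod_{k\notin A}\mathcal I(a_k)+\prod_{k\in A}N'_k\,\Big[e^\theta\prod_{k\notin A}\mathcal I(a_k)-\prod_{k\notin A}\mathcal I(a'_k)\Big].$$
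By telescoping and (21), the first part has modulus at most $\Omega\eta_0e^{|\theta|}$.

For the bracket, apply Lemma 2 with $a_k,a'_k$ replaced by zero for $k\in A$. Its modulus is at most
$$\Omega e^{2|\theta|}\Big(\eta_0+\sum_{k\in A}\max_{n\le L}|a_k^n-(a'_k)^n|\Big).$$
The product in front of the bracket is bounded by $\Omega$, and also by $\Omega\rho_k$ for each $k\in A$. By (21), the second part has modulus at most $\Omega\eta_0e^{2|\theta|}$.

Summing over $A$ gives $|g|\le\eta_0\exp(r^2/4+CT(1+r))$. Consequently,
$$\mathbb E\{|g|^2\}\le\eta_0^2e^{CT^2}\,\mathbb E\{e^{3r^2/4}\}\le\eta_0^2e^{CT^2}.$$
Substitution into (19) proves the lemma. ∎

## Appendix D: Proof of the Outer Bound

We use the following standard facts [15], [19]. Call a semialgebraic set of *bounded complexity* if the numbers of variables and polynomials in its description, and their degrees, are bounded. The coefficients may be arbitrary.

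- First-order definitions of bounded length preserve bounded complexity.
- A set of bounded complexity has a bounded number of connected components.
- If such a set lies in $[-T,T]^d$ and has dimension at most $i$, its $i$-dimensional Hausdorff measure is at most $CT^i$.

**Lemma 4.** *Let $H:\mathbb R^d\to\mathbb R^{d'}$ be polynomial of degree at most $n$, and put $\Phi(\mathbf x)=(\mathbf x,H(\mathbf x))$. Let $T\ge1$, $0<\nu\le1$, and*
$$\Lambda=\max_{[-T,T]^d}\det(\mathbf I+DH^TDH)^{1/2}.$$
*Then $[-T,T]^d$ can be partitioned into at most $C(T/\nu)^d\Lambda$ Borel sets whose images under $\Phi$ have diameter at most $\nu$. The constant depends only on $d,n$.*

*Proof:* By passing to the span of the coefficients of $H$, we may assume that $\Phi$ maps into $\mathbb R^p$ with $p\le C$. Let $\mathcal X=\Phi([-T,T]^d)$. For a set $A$ of $i$ coordinates, let $\mathcal X_A$ be the projection of $\mathcal X$ onto those coordinates.

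If $i>d$, then $\mathcal X_A$ has measure zero. If $1\le i\le d$, select the lexicographically smallest point of the cube in each nonempty fiber of $\Phi_A$. The selected set has bounded complexity. It has dimension at most $i$, because $\Phi_A$ is injective on it.

All singular values of $D\Phi$ are at least one, so the product of the $i$ largest is at most $\Lambda$. The area formula on the selected set gives
$$\operatorname{vol}_i(\mathcal X_A)\le CT^i\Lambda.\tag{22}$$

Place a uniformly shifted grid of side $\nu/\sqrt p$ in $\mathbb R^p$. In each closed grid cube meeting $\mathcal X$, choose a face of smallest dimension that meets $\mathcal X$, allowing the cube itself. The relative boundary of this face misses $\mathcal X$. Its relative interior therefore contains a whole connected component of the intersection of $\mathcal X$ with the affine hull of the face.

Each face belongs to at most $2^p$ cubes, and each such intersection has at most $C$ components. The affine hull is specified by fixing the coordinates in some set $A$ at a grid point of $\mathcal X_A$. Hence the number of cubes meeting $\mathcal X$ is at most
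$$C\sum_A\#\{\text{grid points in }\mathcal X_A\},$$
where the empty set contributes one.

By (22), the average of this bound over the shift is at most $C(T/\nu)^d\Lambda$. Choose a shift that attains at most the average. The preimages of the half-open grid cubes form the required partition. ∎

Now take any input with $\mathbb E\{\|\mathbf x\|^2\}\le K\tau$ and a nonempty $S$. Condition on a value of $\mathbf x_{S^c}$. Let $T$ be the smallest positive integer with $\mathbf x\in[-T,T]^{2K\tau}$.

For each possible value of $T$, apply Lemma 4 to $\mathbf x_S\mapsto F(\mathbf x)$ with $\nu=e^{-C_1T^2}$. Choose $C_1$ so that $\nu\le c/T$ and $e^{CT^2}\nu^2\le1$, with the constants of Lemma 3. By (14), the logarithm of the number of cells is at most $\tau f(S)+CT^2$.

Let $V$ consist of $T$ and the cell containing $\mathbf x_S$. Fix a representative point in each cell, and let $\mathbf x'(V)$ be that point together with the given $\mathbf x_{S^c}$. A positive integer random variable has entropy at most its mean, in bits. Under the conditional law, therefore,
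$$H(V)\le\tau f(S)+C\,\mathbb E\{T^2\}.$$
Conditional independence of the APs and Lemma 3 give
$$I(\mathbf x_S;Y\mid V)\le\mathbb E\Big\{\sum_mD_{\rm KL}(\mathsf P_{m,\mathbf x}\,\|\,\mathsf P_{m,\mathbf x'(V)})\Big\}\le\mathbb E\{e^{CT^2}\nu^2\}\le1.$$

Use $I(\mathbf x_S;Y)\le H(V)+I(\mathbf x_S;Y\mid V)$ and average over $\mathbf x_{S^c}$. The power constraint gives $\mathbb E\{T^2\}\le C$, so
$$I(\mathbf x_S;Y\mid\mathbf x_{S^c})\le\tau f(S)+C.$$

After enlarging $\Delta$, every $\mathbf{SE}\in\mathcal C$ thus satisfies $\sum_{k\in S}\mathrm{SE}_k\le f(S)+\Delta$ for all $S$. Apply this to $S'=\{k\in S:\mathrm{SE}_k>\Delta\}$ and use $f(S')\le f(S)$ to obtain the second statement of Theorem 1.

The claim on the sum capacity follows because the maximum sum over the polymatroid $\mathcal R$ is $f(\{1,\dots,K\})$. ∎

## Appendix E: Proof of Corollaries 1 and 2

Write $\mathbf G=\bigoplus_kq_k\mathbf I_{2\tau}+\sum_{n=1}^L\mathbf G^{(n)}$, where $\mathbf G^{(n)}\succeq\mathbf 0$ comes from $(F_{m,n})_m$.

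*Upper bound.* For $n\ge1$, $F_{m,n}$ is unchanged by a phase rotation of $\mathbf x_k$. Hence $\sum_n\mathbf G^{(n)}_{\{k\}}$ has rank at most $2\tau-1$. On the cube, its norm is at most $C\sum_nQ^{(n)}_{kk}\le CQ^{(1)}_{kk}$, by (4). Thus $f(\{k\})\le s_k(Q^{(1)}_{kk})+C$.

*Lower bound.* Fix a point $\mathbf x$ in the cube, depending only on $K,\tau$, whose components are nonzero and pairwise nonparallel. This is possible since $\tau\ge2$. Let $\mathbf P_k$ be the real orthogonal projection onto the complement of $j\mathbf x_k$. Let $X_k(\mathbf w_k)$ be the derivative of $(\mathbf x_k\mathbf x_k^H)^{\otimes K}$ in the direction $\mathbf w_k$. We claim that
$$\Big\|\sum_kX_k(\mathbf w_k)\Big\|^2\ge c\sum_k\|\mathbf P_k\mathbf w_k\|^2.\tag{23}$$

It suffices to show that $\sum_kX_k(\mathbf w_k)=0$ forces $\mathbf w_k\in j\mathbb R\,\mathbf x_k$ for each $k$. Fix $k$. For $l\ne k$, choose $\mathbf c_l$ orthogonal to $\mathbf x_l$ but not to $\mathbf x_k$, and put $P(\mathbf z)=\prod_{l\ne k}|\mathbf c_l^H\mathbf z|^2$.

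The matrix $P(\mathbf z)\mathbf z\mathbf z^H$ is a linear function of $(\mathbf z\mathbf z^H)^{\otimes K}$, and its derivative vanishes at every $\mathbf x_l$ with $l\ne k$. Its derivative at $\mathbf x_k$ along $\mathbf w_k$ must therefore vanish too. Since $P(\mathbf x_k)>0$, the matrix $\mathbf w_k\mathbf x_k^H+\mathbf x_k\mathbf w_k^H$ is a multiple of $\mathbf x_k\mathbf x_k^H$. Hence $\mathbf w_k=a\mathbf x_k$ for some $a\in\mathbb C$. The derivative then equals $2K\operatorname{Re}(a)P(\mathbf x_k)\mathbf x_k\mathbf x_k^H$, so $\operatorname{Re}(a)=0$. This proves (23).

After reordering tensor factors,
$$F_{m,K}=\sum_k\mathbf H_{m,k}\otimes(\mathbf x_k\mathbf x_k^H)^{\otimes K},$$
with Hermitian $\mathbf H_{m,k}$ satisfying $\sum_m\|\mathbf H_{m,k}\|^2=Q^{(K)}_{kk}$. Expand the $\mathbf H_{m,k}$ in an orthonormal basis of Hermitian matrices and apply (23) to each real coordinate. This gives $\mathbf G^{(K)}\succeq c\bigoplus_kQ^{(K)}_{kk}\mathbf P_k$.

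Next, with $\mathbf T_k=\mathbf w_k\mathbf x_k^H+\mathbf x_k\mathbf w_k^H$, the quadratic form of $\mathbf G^{(1)}$ is
$$\sum_{k,l}Q^{(1)}_{kl}\operatorname{tr}(\mathbf T_k\mathbf T_l)\ge\lambda_{\min}(\mathbf Q^{(1)})\sum_k\|\mathbf T_k\|^2\ge c\,\lambda_{\min}(\mathbf Q^{(1)})\sum_k\|\mathbf P_k\mathbf w_k\|^2.$$
Each $\mathbf P_k$ has rank $2\tau-1$. Combining the two bounds and applying (14) at the chosen point gives
$$f(S)\ge\sum_{k\in S}s_k\big(Q^{(K)}_{kk}+\lambda_{\min}(\mathbf Q^{(1)})\big)-C.$$
Theorem 1 and the monotonicity of $f$ now prove Corollary 1.

*Corollary 2.* We always have $Q^{(1)}_{kk}\le B^2M$. In case (a), $Q^{(K)}_{kk}\ge c_0^{2K+1}M$ and $c_0^2\rho^2M\le q_k\le B\rho^2M$. In case (b), $q_k=0$. Both cases follow from Corollary 1.

In case (c), $\mathbf G_S$ is $\sum_m\|\mathbf R_m\|^2$ times the Gram matrix of the derivative of $\mathbf x_S\mapsto\sum_{k\in S}\mathbf x_k\mathbf x_k^H$. Suppose the $\mathbf x_k$, $k\in S$, span a space of dimension $r\le s$. The image of the derivative consists of the Hermitian matrices whose compression to the orthogonal complement of that space is zero. Its dimension is
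$$\tau^2-(\tau-r)^2=r(2\tau-r)\le s(2\tau-s).$$
This gives the upper bound on $f(S)$. The lower bound follows from (14) at a fixed point with $r=s$. ∎

## Appendix F: Proof of Theorem 2 and Corollary 3

Drop the index $m$, and write $z=z_{m,k}$, $t=t_{m,k}$, and $e_l=\hat p_l\tau_p$. For $l\notin\mathcal P_k$, the zero-mean channel $h_l$ is independent of $z$, so $\mathbb E\{v_k^*h_l\}=0$. For $l\in\mathcal P_k$, put
$$\chi_l(t)=\mathbb E\{e^{2jt\sqrt{e_l}\operatorname{Re}h_l}\}=J_0(2t\sqrt{e_l}\,\bar h_l)\,e^{-t^2e_l\beta_l}.$$
The Jacobi–Anger expansion gives
$$v_k^*=\frac1{2\pi j}\int_{-\pi}^{\pi}e^{-j\vartheta}e^{2jt\operatorname{Re}(e^{-j\vartheta}z)}\,d\vartheta.$$
The pair $(h_l,z)$ is invariant in law under a common phase rotation and under conjugation. By independence,
$$\mathbb E\{v_k^*h_l\}=-j\,\mathbb E\{h_le^{2jt\operatorname{Re}z}\}=-\frac{e^{-t^2}}{2\sqrt{e_l}}\,\frac{d\chi_l}{dt}(t)\prod_{i\in\mathcal P_k\setminus\{l\}}\chi_i(t).$$
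The choice of $t$ makes $\chi_k(t)=0$, so this vanishes for $l\ne k$. For $l=k$, the identity $J_0'=-J_1$ gives $b_{m,k}$.

The APs are independent, so all cross terms between APs in the denominator of (9) vanish or cancel. The identity $J_0^2+2\sum_{n\ge1}J_n^2=1$ gives $|v_{m,k}|^2\le\frac12$. The denominator is therefore at most
$$\frac12\sum_m\alpha_{m,k}^2\Big(1+\sum_lp_l\beta'_{m,l}\Big).$$
Substituting the stated weights proves (12).

For Corollary 3, draw the pilot powers independently and uniformly from $[\frac12,1]$. Call $(m,k)$ *strong* if $\bar h_{m,k}^2\ge c_0$. For such a pair, $t_{m,k}$ and $\lambda_{m,k}$ are bounded. Given $\hat p_k$, each argument of $J_0$ in $b_{m,k}$ has the form $\kappa\sqrt{\hat p_l}$ with $0\le\kappa\le C$.

The function $J_0$ has finitely many zeros in a bounded interval and none at the origin. Hence there is $c>0$ such that $\Pr(|b_{m,k}|<c)\le1/(4K)$, uniformly over strong pairs.

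By Markov's inequality, the probability that $|b_{m,k}|<c$ for more than half of the strong pairs of UE $k$ is at most $1/(2K)$. By the union bound, some choice of pilot powers avoids this event for all $k$. Then (12) gives $\gamma_k\ge cM$. ∎
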